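\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}

\title{Counting linear spaces on intersections of three quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a smooth complex complete intersection of three quadrics of
dimension $2k$, where $k=2$ or $k\ge4$, contains at most $2^{2k+3}$ linear
spaces of dimension~$k$, and that this bound is sharp. In particular, the
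maximal number of planes on such a fourfold is $128$. For odd $k\ge5$ we find
all extremal varieties. In the only case left open, $k=3$, the maximum is
between $512$ and $1024$.
\end{abstract}

\maketitle

\section{Introduction}\label{S.intro}

How many linear spaces of the middle dimension can a smooth complete
intersection of a given type contain? The question goes back to the $27$ lines
on a cubic surface, yet exact answers over~$\C$ remain scarce (see
\S\,\ref{s.history}). For intersections of two quadrics the number is constant
and is known in all dimensions. When the number varies with the variety, the
sharp bounds known to us concern $K3$-surfaces and cubic fourfolds, and most of
them rely on a Torelli theorem and a computer. The purpose of this paper is to
answer the question for intersections of \emph{three} quadrics in all even
dimensions but one.

A \emph{triquadric} is a smooth complete intersection $X\subset\PP^{2k+3}$ of
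three quadrics. Thus, $\dim X=2k$. A \emph{plane} in~$X$ is a linear subspace
of dimension~$k$. Let $M(k)$ be the maximal number of planes in a triquadric of
dimension~$2k$. Trivially, $M(0)=8$, and $M(1)=36$ by a theorem of
Degtyarev~\cite{D}.

The principal examples are the diagonal triquadrics
\begin{equation}\label{eq.diagonal}
\sum_{i=1}^{2k+4}x_i^2=\sum_{i=1}^{2k+4}\kappa_ix_i^2
 =\sum_{i=1}^{2k+4}\kappa_i^2x_i^2=0,
 \qquad\text{$\kappa_i\in\C$ pairwise distinct}.
\end{equation}
For $k=1$ these are the classical Kummer octics with $32$ lines, which fall
short of the maximum. In higher dimensions the picture is different.

\begin{theorem}[see \S\,\ref{S.proofs}]\label{th.main}
Let $k=2$ or $k\ge4$. Then a triquadric of dimension $2k$ contains at most
$2^{2k+3}$ planes, and each triquadric~\eqref{eq.diagonal} contains exactly
that many. In other words, $M(k)=2^{2k+3}$.
\end{theorem}

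The bound can be attained with all planes defined over~$\mathbb Q$; hence, it
is sharp over any field of characteristic zero.

\begin{theorem}[see \S\,\ref{s.extremal}]\label{th.extremal}
Let $k\ge5$ be odd. Then a triquadric of dimension $2k$ with $2^{2k+3}$ planes
is projectively equivalent to one of the triquadrics~\eqref{eq.diagonal}.
\end{theorem}

We do not classify the extremal triquadrics for even~$k$. For sixfolds we do
not know the exact maximum, and we prove only the following estimate.

\begin{proposition}[see \S\,\ref{s.sixfolds}]\label{prop.six}
One has $512\le M(3)\le1024$.
\end{proposition}

\subsection{Contents of the paper}\label{s.contents}
The idea is to mark a point in each plane in such a way that all marked points
are isolated solutions of a common system of \emph{quadratic} equations in
$\PP^{2k+3}$. Then the bound is B\'ezout's.

Two quadrics $\lambda,\mu$ containing~$X$, with $\lambda$ nondegenerate, define
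a linear operator $\lambda^{-1}\mu$. The points of a plane that this operator
keeps in the plane form a subspace of codimension two, and they satisfy four
extra quadratic equations \emph{that do not depend on the plane}. If $k$ is
even, $k/2$ operators leave one point in each plane and produce, together with
the equations of~$X$, precisely $2k+3$ quadrics. The difficulty is to show that
these quadrics are transversal for \emph{every} plane in \emph{every}
triquadric. To this end, in \S\,\ref{S.Steiner} we attach to a plane a family
of curves in a flag variety, and in \S\,\ref{S.system} we reduce the
transversality to the fact that general double points impose independent
conditions on a linear system on a curve.

If $k$ is odd, we are left with lines on surfaces instead of points, and we
need to cut further. This is done in \S\,\ref{S.extra} for most planes and in
\S\,\ref{S.special} for the rest. The proofs are assembled in
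\S\,\ref{S.proofs}. None of them uses a computer.

\subsection{History of the problem}\label{s.history}
A smooth quartic surface has at most $64$ lines (Segre~\cite{Segre}, with the
proof completed by Rams and Sch\"utt~\cite{RS}). For smooth $K3$-surfaces of
degree $6$ and~$8$, the maxima, $42$ and $36$, were found in~\cite{D} by
lattice theoretic methods; the equations of the extremal surfaces are given
in~\cite{DR}. By similar methods, Degtyarev, Itenberg, and Ottem~\cite{DIO}
proved that a smooth cubic fourfold has at most $405$ planes.

For hypersurfaces of arbitrary even dimension, the problem was raised by Starr
in the appendix to~\cite{BHB}. Beheshti and Mukhopadhyay~\cite{BM} have
recently obtained a bound of the optimal order $d^3$ for fourfolds of
degree~$d$. Page, Ryan, and Smith~\cite{PRS} use B\'ezout's theorem, in a
different way, to bound the number of lines on a surface in~$\PP^3$ over any
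field; for $d>3$, their bound is attained in positive characteristic only.

The result closest to ours is Reid's theorem~\cite{Reid}: a smooth intersection
of two quadrics of dimension $2k$ has exactly $2^{2k+2}$ planes. For pencils,
the description of a plane by a distinguished vector and its images under
$\lambda^{-1}\mu$ is known; see, \emph{e.g.}, Wang~\cite{Wang}. For three
quadrics, containing a plane is a nontrivial condition: in dimension four it
has codimension~$3$ and implies rationality (see~\cite{RuSt}). The
varieties~\eqref{eq.diagonal} and their planes are classical, \emph{cf.}
\cite[\S\,10.3.3]{Dol} and~\cite{T}; our contribution is the upper bound. To
the best of our knowledge, $M(k)$ has not been determined for any $k\ge2$.

\subsection{Common notation and conventions}\label{s.notation}
We work over~$\C$, assume $k\ge2$, and let $m:=k+1$. We use the same notation
for a nonzero vector, the line that it spans, and the corresponding point of
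the projective space. Furthermore:
\begin{itemize}
\item $E$ is a vector space of dimension $2m+2$, and $X\subset\PP(E)$ is a
triquadric;
\item $A$ is the $3$-dimensional space of its equations, and $\Pi:=\PP(A)$;
\item $\nu\in A$ is regarded both as a symmetric bilinear form $\nu(x,y)$ and
as a linear map $E\to E^*$, $x\mapsto\nu x$;
\item $A'V'\subset E^*$ is the span of all $\nu x$ with $\nu\in A'$, $x\in V'$;
\item $R_d$ is the space of binary forms of degree~$d$.
\end{itemize}
The smoothness of~$X$ means that
\begin{equation}\label{eq.smooth}
\nu x\ne0\quad\text{for all $\nu\in\Pi$ and $x\in X$}.
\end{equation}
Hence, by Bertini's theorem, a general form $\nu\in A$ is nondegenerate.

We use B\'ezout's theorem in the following two forms (see
\cite[\S\S\,12.2, 12.3]{F}).
\begin{itemize}
\item[(B1)] The sum of the degrees of the irreducible components of an
intersection of $r$ quadrics in a projective space is at most~$2^r$.
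\item[(B2)] On an irreducible projective variety~$S$ of dimension~$r$, members
$D_1,\ldots,D_r$ of base point free linear systems have at most
$D_1\cdots D_r$ isolated common points. In particular (pass to $r$ general
linear combinations), any collection of quadrics has at most $2^r\deg S$
isolated common zeros on~$S$.
\end{itemize}

\section{Planes and Steiner bundles}\label{S.Steiner}

We identify a plane with an $m$-dimensional subspace $V\subset E$ on which all
forms $\nu\in A$ vanish. In this section and the next two, $V$ is fixed.

\subsection{The Steiner bundle of a plane \textup{(\emph{cf.} \cite{AO,DK,V})}}
Let $W\subset E^*$ be the annihilator of~$V$, so that $\dim W=m+2$ and
$W^*=E/V$. We have a bilinear map $A\times V\to W$. By~\eqref{eq.smooth}, it
defines a morphism
\begin{equation}\label{eq.finite}
\Pi\times\PP(V)\to\PP(W),
\end{equation}
which is finite since the pull-back of $\cO(1)$ is ample. Therefore,
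\begin{equation}\label{eq.Hopf}
\dim A'V'\ge\dim A'+\dim V'-1
\end{equation}
for all nonzero subspaces $A'\subset A$, $V'\subset V$. In particular, $AV=W$.
The exact sequence
\[
0\to V\otimes\cO_\Pi(-1)\to W\otimes\cO_\Pi\to\cE\to0
\]
defines a rank~$2$ \emph{Steiner bundle} on~$\Pi$, with the fibers
$\cE_\lambda=W/\lambda V$ and $c_1(\cE)=m$.

A line in~$\Pi$, \emph{i.e.}, a $2$-dimensional subspace $\ell\subset A$, is
called \emph{unstable} if $H^0(\cE^*|_\ell)\ne0$ or, equivalently,
$\ell V\ne W$. In this case, $\ell V$ is a hyperplane by~\eqref{eq.Hopf}.

\begin{definition}\label{def.special}
A plane~$V$ is \emph{special} if there are isomorphisms $A\cong R_2$,
$V\cong R_{m-1}$, $W\cong R_{m+1}$ taking the map $A\times V\to W$ to the
multiplication of binary forms; in other words, $\cE$ is a Schwarzenberger
bundle. Otherwise, $V$ is \emph{ordinary}.
\end{definition}

\begin{theorem}[Vall\`es \cite{V}; see also \cite{AO}]\label{th.Valles}
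If $\cE$ has at least $m+4$ unstable lines, then it is a Schwarzenberger
bundle. Thus, an ordinary plane has only finitely many unstable lines.\qed
\end{theorem}

\subsection{Flags}\label{s.flags}
Let $\FF$ be the threefold of flags $T=(\lambda,\ell)$, where
$\lambda\in\ell\subset A$, and let $\pi\colon\FF\to\Pi$ be the projection. We
always write $\ell=\langle\lambda,\mu\rangle$. Denote by $a$, $b$ the
pull-backs of the hyperplane classes of $\Pi$ and its dual, so that $a^3=b^3=0$
and $a^2b=ab^2=1$. The tautological line bundles are
\begin{equation}\label{eq.taut}
\lambda=\cO(-a),\qquad\ell/\lambda=\cO(a-b),\qquad A/\ell=\cO(b).
\end{equation}
For $T\in\FF$, let
\[
V_T:=\{x\in V\mid\mu x\in\lambda V\}.
\]
This subspace has codimension~$1$ if $\ell$ is unstable and codimension~$2$
otherwise. For $0\ne x\in V_T$, we define $y=y(T)\in V$ by
\begin{equation}\label{eq.y}
\lambda y=\mu x.
\end{equation}
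By~\eqref{eq.smooth}, $x$ and~$y$ are linearly independent. Their span does
not depend on the choice of the representatives $\lambda$, $\mu$.

A vector $0\ne x\in V$ defines the section $\mu\mapsto\mu x\bmod\lambda V$ of
the rank~$2$ bundle $\cF:=\pi^*\cE\otimes\cO(b-a)$. Let $\Gamma_x\subset\FF$ be
its zero scheme; thus, $T\in\Gamma_x$ if and only if $x\in V_T$. The image
$\Delta_x:=\pi(\Gamma_x)$ is the zero set of the determinant
\[
D_x(\lambda):=\det(A/\lambda\to W/\lambda V,\ \nu\mapsto\nu x),
\]
which has degree $m-1$ in~$\lambda$ and degree~$2$ in~$x$.

\begin{lemma}\label{lem.curve}
For each $x\ne0$, the scheme $\Gamma_x$ is a connected curve, and
$a\cdot\Gamma_x=m-1$.
\end{lemma}

\begin{proof}
The preimage of $\PP(Ax)$ under~\eqref{eq.finite} has dimension at most~$2$.
Each flag $T\in\Gamma_x$ gives the curve $\{(\lambda,y+sx)\mid s\in\C\}$ in
this preimage, and any point of this curve determines~$T$. Hence,
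$\dim\Gamma_x\le1$, and
\[
a\cdot\Gamma_x=a\cdot c_2(\cF)=ma^2(b-a)+a(b-a)^2=m-1.
\]
In particular, $\Gamma_x\ne\varnothing$. Consider the Koszul resolution
$0\to\det\cF^*\to\cF^*\to\mathcal I\to0$ of the ideal of~$\Gamma_x$. On the
fibers of~$\pi$, the bundle $\cF^*$ is $\cO(-1)^2$, so it has no cohomology.
The bundle $\det\cF^*$ has degree~$-2$ on the fibers, so that
$R^1\pi_*\det\cF^*$ is a line bundle on $\Pi\cong\PP^2$ and
$H^2(\det\cF^*)=0$. Thus, $H^1(\mathcal I)=0$ and $\Gamma_x$ is connected.
\end{proof}

Given $t$ flags $T_1,\ldots,T_t$, we abbreviate
$V_t:=V_{T_1}\cap\ldots\cap V_{T_t}$. A \emph{general configuration} is a
collection $(x,T_1,\ldots,T_t)$, where the flags are general and $x$ is a
general point of $\PP(V_t)$.

\begin{lemma}\label{lem.general}
Let $2t<m$. For a general configuration, $\dim V_t=m-2t$, the point $x$ is
general in $\PP(V)$, and $(T_1,\ldots,T_t)$ is a general point of an
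irreducible component of~$\Gamma_x^t$.
\end{lemma}

\begin{proof}
Consider the incidence variety $\{x\in V_t\}\subset\PP(V)\times\FF^t$. Its
fibers over $\PP(V)$ are~$\Gamma_x^t$; hence, its dimension is $m-1+t$. Its
fibers over~$\FF^t$ are projective spaces of dimension at least $m-1-2t\ge0$.
Thus, a general fiber has exactly this dimension, and the unique component
dominating~$\FF^t$ has dimension $m-1+t$. This component must therefore
dominate $\PP(V)$.
\end{proof}

\begin{remark}\label{rem.cover}
When $x$ runs over a line in $\PP(V)$, the curves $\Delta_x$ cover~$\Pi$, as
$D_x(\lambda)$ is quadratic in~$x$. Assume that a general curve of this family
is irreducible. Then the set of pairs $(x,\lambda)$, $\lambda\in\Delta_x$, has
a unique component of dimension~$2$, and this component dominates~$\Pi$. Hence,
one can choose a general pair starting either from a general~$x$ or from a
general $\lambda\in\Pi$.
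\end{remark}

\subsection{Ordinary planes}\label{s.ordinary}
Each form $\lambda\in A$ induces a map $\bar\lambda\colon V/x\to W/Ax$ between
two spaces of dimension $m-1$.

\begin{lemma}\label{lem.ordinary}
Let $V$ be ordinary and $x\in V$ general. Then\textup:
\begin{enumerate}
\item\label{o.smooth}
$\Gamma_x$ is smooth and irreducible, and $\pi$ maps it isomorphically onto
the curve $\Delta_x$, which has degree $m-1$\textup;
\item\label{o.span}
for $T\in\Gamma_x$, the kernel of $\bar\lambda$ is spanned by $y(T)$, and
these kernels span $V/x$\textup;
\item\label{o.simple}
for each subspace $0\ne U\subsetneq V/x$, the subspace $AU\subset W/Ax$ has
dimension greater than $\dim U$\textup;
\item\label{o.onto}
for $T\in\Gamma_x$, one has $\lambda V+Ax+Ay=W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I\subset\PP(V)\times\FF$ be the zero scheme of the universal section
of~$\cF$. At a point $(x,T)\in I$, the differential of this section maps $V$
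onto $\ell V/\lambda V$. Thus, it is surjective unless $\ell$ is unstable. In
the latter case, varying~$\mu$, we see that it is still surjective provided
that $Ax\not\subset\ell V$. Since $AV=W$, this excludes a proper subspace
of~$V$ for each of the finitely many unstable lines. Hence, $I$ is smooth over
a dense open subset of $\PP(V)$, and a general fiber $\Gamma_x$ is smooth. By
Lemma~\ref{lem.curve}, it is irreducible and is not a fiber of~$\pi$. Its
scheme theoretic intersection with each fiber of~$\pi$ is given by linear
equations, so it is empty or a reduced point. This proves~\eqref{o.smooth}.

By~\eqref{eq.y}, $\PP(\ker\bar\lambda)$ is the fiber of~$\Gamma_x$
over~$\lambda$. Hence, $\det\bar\lambda$, a form of degree $m-1$, is a reduced
equation of the smooth curve~$\Delta_x$. On a general line in~$\Pi$, the pencil
$\bar\lambda$ has $m-1$ distinct eigenvalues, and its eigenvectors form a basis
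of $V/x$. This proves~\eqref{o.span}. A subspace violating~\eqref{o.simple}
would make $\det\bar\lambda$ reducible or zero. Finally, let $\eta\ne0$ be a
functional vanishing on $\lambda V+Ax$. The derivative of $\det\bar\lambda$ in
a direction~$\nu$ is a multiple of $\eta(\nu y)$. Since $\Delta_x$ is smooth,
$\eta(Ay)\ne0$, and \eqref{o.onto} follows.
\end{proof}

Applying Statement~\eqref{o.simple} to the line spanned by~$y$, we conclude
that
\begin{equation}\label{eq.five}
\dim(Ax+Ay)=5,
\end{equation}
and that distinct flags $T\in\Gamma_x$ give distinct points $y(T)\in\PP(V/x)$.

\section{A system of quadrics}\label{S.system}

\subsection{The equations}\label{s.equations}
Fix flags $T_i=(\lambda_i,\ell_i)$, $1\le i\le t$, with all $\lambda_i$
nondegenerate. For \emph{any} vector $x\in E$, let
$y_i:=\lambda_i^{-1}\mu_ix$. Define the scheme $Z_t\subset\PP(E)$ by the
equations
\begin{equation}\label{eq.Z}
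\nu(x,x)=\nu(x,y_i)=\nu(y_i,y_i)=0,\qquad\nu\in A,\quad1\le i\le t.
\end{equation}
Since $\lambda_i(x,y_i)=\mu_i(x,x)$ and $\lambda_i(y_i,y_i)=\mu_i(x,y_i)$
identically,
\begin{equation}\label{eq.count}
\text{$Z_t$ is an intersection of $4t+3$ quadrics}.
\end{equation}
The scheme $Z_t$ does not depend on~$V$. It contains $\PP(V_t)$, as for
$x\in V_t$ all $y_i$ lie in~$V$.

The affine tangent space $\cT_t$ to~$Z_t$ at~$x$ consists of the vectors
$u\in E$ such that, with $u_i:=\lambda_i^{-1}\mu_iu$,
\begin{equation}\label{eq.tangent}
\nu(x,u)=\nu(x,u_i)+\nu(y_i,u)=\nu(y_i,u_i)=0,
 \qquad\nu\in A,\quad1\le i\le t.
\end{equation}

\subsection{Normal vectors as sections}\label{s.normal}
For $0\ne x\in V$, let $N_x\subset W^*=E/V$ be the annihilator of~$Ax$; one has
$\dim N_x=m-1$. Note that $\nu(v,u)$ is well defined for $v\in V$ and
$u\in W^*$. A vector $u\in N_x$ defines the section
\[
\varphi_u\colon T\mapsto\mu(y,u)
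\]
of a line bundle on~$\Gamma_x$. Indeed, this expression is not affected by the
change $(\mu,y)\mapsto(\mu+s\lambda,y+sx)$, as $\lambda(y,u)=\mu(x,u)=0$.

\begin{lemma}\label{lem.double}
Let $T\in\Gamma_x$, and assume that $u,u'\in W^*$ satisfy
\begin{equation}\label{eq.pair}
\nu(x,u)=\nu(x,u')+\nu(y,u)=\nu(y,u')=0,\qquad\lambda(v,u')=\mu(v,u)
\end{equation}
for all $\nu\in A$ and $v\in V$. Then $\varphi_u$ vanishes at~$T$ to order at
least~$2$ along any arc in~$\Gamma_x$.
\end{lemma}

\begin{proof}
We have $\mu(y,u)=\lambda(y,u')=0$. Differentiating~\eqref{eq.y} along an arc,
we obtain $\lambda\dot y=\dot\mu x-\dot\lambda y$, where $\dot y\in V$. Hence,
\[
\dot\varphi_u=\dot\mu(y,u)+\lambda(\dot y,u')
 =\dot\mu(y,u)+\dot\mu(x,u')-\dot\lambda(y,u')=0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem.injective}
If $V$ is ordinary and $x\in V$ is general, then the map $u\mapsto\varphi_u$ is
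injective.
\end{lemma}

\begin{proof}
Let $\mathcal Y$ be the line bundle on~$\Gamma_x$ with the fibers
$\langle x,y\rangle/x$. By~\eqref{eq.y}, we have
$\lambda\otimes\mathcal Y\cong\ell/\lambda$, so that
$\mathcal Y\cong\cO(2a-b)$, see~\eqref{eq.taut}. If $\varphi_u=0$, then
$\ell(y,u)=0$ at each point of~$\Gamma_x$, and $\nu\otimes y\mapsto\nu(y,u)$ is
a well defined homomorphism
\[
\cO(2a)\cong(A/\ell)\otimes\mathcal Y\to\cO.
\]
Since $\Gamma_x$ is irreducible and $a\cdot\Gamma_x>0$, this homomorphism is
zero. By Lemma~\ref{lem.ordinary}\eqref{o.span}, the functional~$u$ vanishes
on $AV=W$.
\end{proof}

In characteristic zero, two independent sections of a line bundle on an
irreducible curve have a nonzero Wronskian. Hence,
\begin{equation}\label{eq.Wronskian}
\parbox{0.8\hsize}{a double zero at a general point imposes two conditions on
any space of sections of dimension at least~$2$.}
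\end{equation}

\subsection{Transversality}\label{s.transversality}
For $x\in V_t$, denote by $U_t\subset N_x$ the image of $\cT_t$ in $E/V$.

\begin{proposition}\label{prop.smooth}
Let $V$ be any plane, $2t<m$, and $(x,T_1,\ldots,T_t)$ a general configuration.
Then
\[
\cT_t\cap V=V_t,\qquad\dim U_t=m-1-2t,
\]
and $Z_t$ is smooth of dimension $2(m-1-2t)$ at~$x$. If $V$ is ordinary, $U_t$
consists of all $u\in N_x$ such that $\varphi_u$ has a zero of order at
least~$2$ at each~$T_i$.
\end{proposition}

\begin{proof}
By~\eqref{eq.count}, $\dim\cT_t\ge2m-1-4t$. In view of Lemma~\ref{lem.general},
it suffices to show that $\cT_t\cap V\subset V_t$ and $\dim U_t\le m-1-2t$.

If $u\in\cT_t\cap V$, then, by~\eqref{eq.tangent}, the class of $u_i$ in~$W^*$
vanishes on $Ax+Ay_i$. It also vanishes on $\lambda_iV$, since
$\lambda_i(V,u_i)=\mu_i(V,u)=0$. Thus, $u_i\in V$, \emph{i.e.}, $u\in V_{T_i}$,
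provided that
\begin{equation}\label{eq.onto}
\lambda_iV+Ax+Ay_i=W.
\end{equation}

Let $V$ be ordinary. Then \eqref{eq.onto} is
Lemma~\ref{lem.ordinary}\eqref{o.onto}. By Lemma~\ref{lem.general}, the flags
$T_i$ are general points of the irreducible curve~$\Gamma_x$. By
Lemma~\ref{lem.injective} and~\eqref{eq.Wronskian}, the vectors $u\in N_x$ such
that $\varphi_u$ vanishes doubly at all~$T_i$ form a space of dimension
$m-1-2t$. This space contains~$U_t$ by Lemma~\ref{lem.double}.

Let $V$ be special. The binary quadratic forms $\lambda_i$, $\mu_i$ are
pairwise coprime; hence,
\begin{equation}\label{eq.Vt.special}
V_t=\lambda_1\cdots\lambda_t\cdot R_{m-1-2t},
\end{equation}
and $x$ has simple roots. Writing $x=\lambda_if$, we have $y_i=\mu_if$ and
$Ax+Ay_i=fR_4$. Since $f$ is prime to~$\lambda_i$, this
implies~\eqref{eq.onto}. The space $N_x$ has a basis consisting of the
evaluations at the $m-1$ roots of~$x$. The curve $\Gamma_x$ contains the fiber
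$\pi^{-1}(\lambda_i)$, and on this fiber
\[
\varphi_u=u(\mu^2f)=c'\mu(r')^2+c''\mu(r'')^2,
\]
where $r'$, $r''$ are the roots of~$\lambda_i$ and $c'$, $c''$ are, up to
nonzero factors, the corresponding coordinates of~$u$. Since
$\mu_i(r')\mu_i(r'')\ne0$, a double zero at~$T_i$ forces $c'=c''=0$. Thus, $2t$
coordinates vanish on~$U_t$.
\end{proof}

\section{An extra quadric}\label{S.extra}

For each plane~$V$, the quadrics $\nu(y_1,y_2)$, $\nu\in A$, also vanish on
$\PP(V_t)$, $t\ge2$. In this section, which is needed for odd~$k$ only, we show
that they give a new condition near each ordinary plane.

\begin{proposition}\label{prop.extra}
Let $V$ be ordinary, $m\ge6$ even, and $t=m/2-1$. Then, for a general
configuration $(x,T_1,\ldots,T_t)$, there is $\nu\in A$ such that the
differential of $\nu(y_1,y_2)$ does not vanish on~$\cT_t$.
\end{proposition}

The proof is by contradiction, and it occupies
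\S\,\ref{s.pencil}--\S\,\ref{s.end}.

\subsection{Three lemmas on curves}\label{s.curves}
The first two lemmas are known.

\begin{lemma}[{see \cite[Lemma 2.4]{BCD}}]\label{lem.CB}
Let $n\ge1$, and let $d>0$ distinct points in $\PP^2$ have the property that
each curve of degree~$n$ through all but one of them contains the remaining
point. Then $d\ge n+2$. If $d\le2n+1$, the points are collinear.\qed
\end{lemma}

By the Riemann--Roch theorem, the hypothesis holds for a general fiber of a
nonconstant map to~$\PP^1$ from a smooth plane curve of degree $n+3$.

\begin{lemma}[\emph{cf.} \cite{CC}]\label{lem.projection}
Let $C\subset\PP^r$, $r\ge4$, be an irreducible nondegenerate curve. Then the
projection of~$C$ from a general tangent line is birational onto its image.
\end{lemma}

\begin{proof}
Let $P(s)$ and $Q(s')$ be local parametrizations of~$C$, lifted to $\C^{r+1}$,
at two general points. If the statement fails, there is another point
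$\tilde Q=Q+\alpha P+\beta P'$ of~$C$, depending holomorphically on $(s,s')$.
It moves with~$Q$, and the tangents at $Q$ and~$\tilde Q$ have the same
projection. Hence, the tangent at~$\tilde Q$ lies in
$\langle P,P',Q,Q'\rangle$, and so does $\partial\tilde Q/\partial s$. The
vectors $P,P',P'',Q,Q'$ are independent, since $r\ge4$. Therefore, $\beta=0$
and a general secant of~$C$ is a trisecant, contradicting the trisecant lemma.
\end{proof}

From now on, $V$ is ordinary and $x\in V$ is general. The sections $\varphi_u$
define the map
\[
\varphi\colon\Delta_x\cong\Gamma_x\to\PP(W/Ax)=\PP^{m-2},\qquad T\mapsto\mu y.
\]
By Lemma~\ref{lem.injective}, its image is a nondegenerate curve.

\begin{lemma}\label{lem.fiber}
If $m\ge4$, a general fiber of~$\varphi$ has at most $m-1$ points.
\end{lemma}

\begin{proof}
Let $T^i=(\lambda^i,\ell^i)$ be the points of a general fiber,
$y^i:=y(T^i)\in V/x$, and $w\in W/Ax$ their common image. Thus,
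$\ell^iy^i\subset\C w$. We assert that the vectors $y^i$ are independent.

Otherwise, after renumbering and rescaling, there is a minimal relation
$y^1+\ldots+y^s=0$. Here $s\ge3$, as the points $y^i\in\PP(V/x)$ are distinct.
The span $U$ of these vectors has dimension $s-1$. Modulo~$w$, we have
$\nu y^i=l_i(\nu)f_i$, where $l_i\in A^*$ is an equation of~$\ell^i$ and $f_i$
is a fixed vector. Hence, $\sum_il_i(\nu)f_i=0$ for all $\nu\in A$, and
\[
\dim AU\le s+1-\rho,\qquad\text{where }\rho:=\dim\langle l_1,\ldots,l_s\rangle.
\]
If $\rho=3$, then $\dim AU<\dim U$, contradicting $\det\bar\lambda\not\equiv0$.
If $\rho=2$, then $U=V/x$ by Lemma~\ref{lem.ordinary}\eqref{o.simple}, and at
the common point~$\lambda$ of the lines~$\ell^i$ the map $\bar\lambda$ has rank
at most~$1$. This contradicts Lemma~\ref{lem.ordinary}\eqref{o.span}. If
$\rho=1$, then $\ell^1U\subset\C w$ with $\dim U\ge2$, so that $\Delta_x$
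contains the line~$\ell^1$, which is impossible.
\end{proof}

\subsection{A linear system on $\Pi$}\label{s.pencil}
Assume that Proposition~\ref{prop.extra} fails. The differential in question,
\[
\delta_\nu(u):=\nu(y_2,u_1)+\nu(y_1,u_2),
\]
is a linear form on $\cT_2/V_2=U_2$, and it vanishes on the line
$U_t\subset U_2$ for general $T_3,\ldots,T_t\in\Gamma_x$. If $\delta_\nu$ were
nonzero, its kernel would have dimension $m-6=2(t-2)$ and,
by~\eqref{eq.Wronskian}, it would not contain~$U_t$. Thus,
\begin{equation}\label{eq.assumption}
\text{$\delta_\nu=0$ on $U_2$ for all $\nu\in A$ and a general configuration
$(x,T_1,T_2)$}.
\end{equation}

Let $L:=\langle x,y_1\rangle\subset V$. Each nonzero vector
$c=\alpha x+\beta y_1\in L$ lies in $V_T$ for the flag
$T=(\alpha\lambda_1+\beta\mu_1,\ell_1)$, and the pair $(c,T)$ gives the same
subspace~$L$. Therefore, we can choose $L$ first and then take for~$x$ a
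general point of~$L$.

Let $\cN(L)$ be the space of the linear maps $\psi\colon L\to W^*$ such that
\begin{itemize}
\item $\nu(c,\psi c)=0$ for all $\nu\in A$, $c\in L$, and
\item $\nu c\mapsto\nu(\,\cdot\,,\psi c)$ is a well defined linear map
$\hat\psi\colon AL\to V^*$.
\end{itemize}
By~\eqref{eq.five}, the only relation in $AL$ is $\lambda_1y_1=\mu_1x$. Hence,
these conditions are precisely~\eqref{eq.pair} for $u=\psi x$, $u'=\psi y_1$,
and $T=T_1$. By Lemma~\ref{lem.double} and Proposition~\ref{prop.smooth},
$\psi\mapsto\psi x$ maps $\cN(L)$ onto~$U_1$. This map is injective by
Lemma~\ref{lem.ordinary}\eqref{o.onto}. Thus, $\cN(L)\cong U_1$ has dimension
$m-3$.

The map $\lambda\colon V/L\to W/AL$ is given by a matrix of size
$(m-3)\times(m-2)$. It is surjective at $\lambda=\lambda_1$, hence also at a
general point of~$\Delta_x$ and at a general point of~$\Pi$. At such points,
its kernel is spanned by the vector $z=z(\lambda)$ of the maximal minors, which
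has degree $m-3$ in~$\lambda$. Lift $z$ to~$V$ and, for $\psi\in\cN(L)$, put
\[
\sigma_\psi(\lambda):=\hat\psi(\lambda z)(z).
\]
This is independent of the lift, since $\hat\psi(w)(c)=-(\psi c)(w)$ for
$w\in AL$ and $c\in L$. We obtain a linear system of forms of degree $2m-5$ and
a rational map
\[
\sigma\colon\Pi\dashrightarrow\PP(\cN(L)^*)=\PP^{m-4},
\]
\emph{which depend on $L$ only}. At a general point of~$\Delta_x$, the kernel
is spanned by $y(T)$. Hence, up to a common factor,
$\sigma_\psi|_{\Delta_x}=\varphi_{\psi x}$. In other words,
\begin{equation}\label{eq.restriction}
\text{$\sigma|_{\Delta_x}$ is $\varphi$ followed by the projection from the
tangent line at $\varphi(T_1)$}.
\end{equation}
In particular, the image of~$\sigma$ is nondegenerate.

\begin{lemma}\label{lem.composed}
Under the assumption~\eqref{eq.assumption}, the image of~$\sigma$ is a curve.
\end{lemma}

\begin{proof}
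Let $u\in\cT_2$, and let $\psi\in\cN(L)$ be given by $x\mapsto u$,
$y_1\mapsto u_1$. Near~$\lambda_2$, rescale $z$ and choose its lift so that
$z(\lambda_2)=y_2$. We have $\sigma_\psi(\lambda_2)=\varphi_u(T_2)=0$. Consider
an arbitrary arc in~$\Pi$ through~$\lambda_2$. The derivative of
$\lambda z\in AL$ has the form
\[
\dot\lambda y_2+\lambda_2\dot z=\nu'x+\nu y_1,\qquad\nu',\nu\in A.
\]
Since $\lambda_2y_2=\mu_2x$ and $\mu_2u=\lambda_2u_2$, we obtain
\begin{align*}
\dot\sigma_\psi&=\nu'(y_2,u)+\nu(y_2,u_1)+\lambda_2(\dot z,u_2)\\
 &=\nu'(y_2,u)+\nu(y_2,u_1)+\nu'(x,u_2)+\nu(y_1,u_2)-\dot\lambda(y_2,u_2).
\end{align*}
By~\eqref{eq.tangent}, this equals $\delta_\nu(u)=0$. Thus, all members of the
codimension~$2$ subsystem $U_2\subset U_1\cong\cN(L)$ are singular
at~$\lambda_2$, and the differential of~$\sigma$ at this point has rank at
most~$1$. By Remark~\ref{rem.cover} applied to the line $\PP(L)$, the point
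$\lambda_2$ is general in~$\Pi$.
\end{proof}

\subsection{A pencil of lines}\label{s.lines}
By Lemma~\ref{lem.composed} and the theorems of L\"uroth and Bertini,
$\sigma=h\circ g$, where $g\colon\Pi\dashrightarrow\PP^1$ is a pencil with an
irreducible general member and $h\colon\PP^1\to\PP^{m-4}$ is nondegenerate.
Then $h$ is given by coprime forms of degree at least $m-4$, so that
$(m-4)\deg g\le2m-5$. Since $m\ge6$, we have $\deg g\le3$.

By~\eqref{eq.restriction} and Lemma~\ref{lem.projection}, the map $\varphi$
factors through $g|_{\Delta_x}$. By Lemma~\ref{lem.fiber}, a general fiber of
$g|_{\Delta_x}$ has at most $m-1\le2(m-4)+1$ points. Hence, by
Lemma~\ref{lem.CB} with $n=m-4$, it consists of at least $m-2\ge4$ collinear
points. They lie on an irreducible curve of degree at most~$3$. We conclude
that \emph{$g$ is the pencil of lines through a point $o\in\Pi$}.

By construction, $o$ depends on~$L$ only. It is also determined by~$x$ alone.
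Indeed, a general fiber of~$\varphi$ has at most $m-1$ points, so that a unique
line contains at least $m-2$ of them, and $o$ is the common point of these
lines. Thus, $o$ is a rational function of $x\in\PP(V)$ which is constant along
the line $\langle x,y(T)\rangle$ for general $x$ and $T\in\Gamma_x$. By
Lemma~\ref{lem.ordinary}\eqref{o.span}, its differential vanishes. Therefore,
\emph{$o$ does not depend on~$x$}.

\subsection{End of the proof of Proposition~\ref{prop.extra}}\label{s.end}
Fix a general line $\ell\ni o$; it is not unstable. Pick $\nu\notin\ell$ and
consider the rational map
\[
\Phi\colon\PP(V)\dashrightarrow|\cO_\ell(m-1)|,\qquad x\mapsto D_x|_\ell.
\]
We estimate the dimension of its image in two ways.

The flags with the point~$o$ and those with the line~$\ell$ form two curves
in~$\FF$. For all but finitely many of these flags, $V_T$ has codimension~$2$.
Hence, a general vector $x\in V$ lies in none of these subspaces. Then
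$\ell\cap\Delta_x$ consists of $m-1$ distinct points $\lambda^i\ne o$, and the
corresponding flags $T^i\in\Gamma_x$ have $\ell^i\ne\ell$. Normalize $\mu^i$ so
that $\mu^i=\nu\bmod\ell$, and let $y^i:=y(T^i)$. These vectors form a basis of
$V/x$, and, by \S\,\ref{s.lines},
\[
\mu^iy^i=c_iw\bmod Ax\quad\text{for some $w\in W$ and $c_i\in\C$}.
\]
Let $\eta^j\ne0$ be a functional on~$W$ vanishing on $\lambda^jV+Ax$. When $x$
moves in the direction~$y^i$, the derivative of $D_x(\lambda^j)$ is
$\eta^j(\mu^jy^i)$, up to a nonzero factor depending on~$j$ only. If $i\ne j$,
then $\eta^j$ vanishes on both $\lambda^jy^i$ and $\lambda^iy^i=\mu^ix$, hence
on $\ell y^i$. Since $\mu^j-\mu^i\in\ell$, for all $i,j$ we have
\[
\eta^j(\mu^jy^i)=\eta^j(\mu^iy^i)=c_i\,\eta^j(w).
\]
This matrix has rank at most~$1$. Thus, the image of $\Phi$ has dimension at
most~$1$.

On the other hand, $\cE|_\ell\cong\cO(e)\oplus\cO(e')$, where $e+e'=m$ and
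$e\ge e'\ge1$; in particular, $e\ge3$. Accordingly, we can identify
\[
\ell=R_1,\qquad V=R_{e-1}\oplus R_{e'-1},\qquad W=R_e\oplus R_{e'},
\]
with $\ell$ acting by multiplication. For $f\in R_{e-1}\subset V$, let
$\theta f\in R_{e'}$ be the second component of~$\nu f$. Then $D_f|_\ell$ is,
up to a constant, the product $f\cdot\theta f$. The linear map $\theta$ is not
zero: otherwise, $AR_{e-1}=R_e$, contradicting~\eqref{eq.Hopf}. Hence, $\Phi$
is defined at a general point of $\PP(R_{e-1})$, and it is generically finite
on this subspace, as a binary form has finitely many divisors. Thus, the image
of $\Phi$ has dimension at least $e-1\ge2$. This contradiction completes the
proof.\qed

\section{Special planes}\label{S.special}

For special planes, we replace the extra quadric with a flag whose line is
unstable. We must first make sure that the same flag serves all of them. Each
special plane comes with an isomorphism $A\cong R_2$, see
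Definition~\ref{def.special}. Given a basis $p,q$ of~$R_1$, let
\[
\nu_0:=p^2,\qquad\nu_1:=pq,\qquad\nu_2:=q^2
\]
be the corresponding basis of~$A$.

\begin{lemma}\label{lem.conic}
If $m\ge6$, the isomorphism $A\cong R_2$ can be chosen the same for all special
planes in~$X$.
\end{lemma}

\begin{proof}
Let $V$, $V'$ be two special planes, and define $\nu_0,\nu_1,\nu_2$ by means
of~$V$. On the space $E\oplus E$ of dimension $4m+4$, consider the symmetric
bilinear form
\[
B:=\begin{pmatrix}\nu_0&\nu_1\\\nu_1&\nu_2\end{pmatrix}.
\]
Its kernel contains the vectors $(qf,-pf)\in V\oplus V$, $f\in R_{m-2}$, and so
it has dimension at least $m-1\ge5$. Hence, $B$ has rank less than~$4m$, and
the $2m$-dimensional isotropic subspace $V'\oplus V'$ must contain a nonzero
vector of the kernel. Now, regard $\nu_0,\nu_1,\nu_2$ as binary forms by means
of~$V'$. The matrix~$B$ of binary forms annihilates a nonzero column of binary
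forms; therefore, $\nu_0\nu_2=\nu_1^2$. Three independent quadratic forms
satisfying this relation are $p'^2$, $p'q'$, $q'^2$ for a basis $p',q'$
of~$R_1$. It remains to change the variables.
\end{proof}

Let $m$ be even and $t=m/2-1$. Fix general flags $T_1,\ldots,T_t$ and then a
general basis $p,q$ of~$R_1$. Introduce one more flag $T_0$ by
\[
\lambda_0:=\nu_1=pq,\qquad\mu_0:=\nu_0=p^2.
\]
The form $\lambda_0$ is general in~$A$, hence nondegenerate. Let
$Z'\subset Z_t$ be the scheme defined by~\eqref{eq.Z} with $0\le i\le t$. For a
special plane~$V$, put
\[
f:=\lambda_1\cdots\lambda_t\in R_{m-2},\qquad x_V:=qf\in V.
\]
By~\eqref{eq.Vt.special}, $x_V$ is a general point of the line $\PP(V_t)$.

\begin{lemma}\label{lem.isolated}
The point $x_V$ is an isolated point of~$Z'$.
\end{lemma}

\begin{proof}
We have $V_{T_0}=qR_{m-2}$, so that $V_t\cap V_{T_0}=\C x_V$, and $y_0=pf$. Let
$u$ be tangent to~$Z'$ at $x:=x_V$. By the proof of
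Proposition~\ref{prop.smooth}, the image of~$u$ in~$N_x$ is a multiple of the
evaluation at the root of~$q$. By Lemma~\ref{lem.double}, it vanishes on
$\mu_0y_0=p^3f$, which is prime to~$q$. Hence, $u\in\cT_t\cap V=V_t$. Finally,
$Ax+Ay_0=fR_3$ and $f$ is prime to~$\lambda_0$. Thus, \eqref{eq.onto} holds for
$i=0$ as well, and $u\in V_t\cap V_{T_0}=\C x_V$.
\end{proof}

\section{Proofs of the main results}\label{S.proofs}

Theorem~\ref{th.main} is proved in \S\,\ref{s.lower}--\S\,\ref{s.odd}. For the
upper bounds, we fix an arbitrary finite set $\mathcal P$ of planes in~$X$ and
choose all flags to be general with respect to each $V\in\mathcal P$.

\subsection{The lower bound}\label{s.lower}
Let $n:=2k+4$ and $G(s):=\prod_{i=1}^n(s-\kappa_i)$. After rescaling the
coordinates, \eqref{eq.diagonal} becomes
\[
\sum_{i=1}^n\frac{\kappa_i^jx_i^2}{G'(\kappa_i)}=0,\qquad j=0,1,2.
\]
A nonzero solution has at least four nonzero coordinates, whereas a nonzero
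member of the net has at most two zero coefficients. Hence,
\eqref{eq.smooth} holds. For each collection of signs
$\varepsilon\in\{\pm1\}^n$, let
\[
V_\varepsilon:=\bigl\{(\varepsilon_1P(\kappa_1),\ldots,\varepsilon_nP(\kappa_n))
 \bigm|P\in\C[s],\ \deg P\le k\bigr\}.
\]
This is a plane, since the sum of the residues of $s^jP^2/G$ vanishes whenever
$j+2k\le n-2$. If $V_\varepsilon=V_{\varepsilon'}$, then
$\varepsilon_i\varepsilon'_i=P(\kappa_i)$ for a polynomial~$P$ of degree at
most~$k$. Then $P^2-1$ has $n>2k$ roots, and $\varepsilon'=\pm\varepsilon$.
Thus, for each~$k$, we obtain $2^{2k+3}$ distinct planes. They are defined
over~$\mathbb Q$ if all $\kappa_i$ are rational.

\subsection{The case of even $k$}\label{s.even}
Let $t:=k/2$. By Lemma~\ref{lem.general} and Proposition~\ref{prop.smooth}, for
each $V\in\mathcal P$ the space $\PP(V_t)$ is a single point, which is isolated
in~$Z_t$. This point is general in $\PP(V)$, so it lies in no other plane
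of~$\mathcal P$. By~\eqref{eq.count} and~(B1),
\[
|\mathcal P|\le2^{4t+3}=2^{2k+3}.
\]

\subsection{The case of odd $k\ge5$}\label{s.odd}
Let $t:=(k-1)/2=m/2-1$. Now, the spaces $\PP(V_t)$, $V\in\mathcal P$, are
pairwise distinct lines. By Proposition~\ref{prop.smooth}, each of them lies in
a unique irreducible component of~$Z_t$, and this component is a surface. For
such a surface~$S$, let $\mathcal P_S\subset\mathcal P$ be the corresponding
set of planes. By~\eqref{eq.count} and~(B1),
\begin{equation}\label{eq.total}
\sum_S\deg S\le2^{2k+1}.
\end{equation}

If $\mathcal P_S$ contains an ordinary plane, then, by
Proposition~\ref{prop.extra}, one of the quadrics $\nu(y_1,y_2)$ does not
vanish on~$S$. This quadric contains the lines $\PP(V_t)$ for \emph{all}
planes~$V$. Hence,
\begin{equation}\label{eq.two}
|\mathcal P_S|\le2\deg S.
\end{equation}
If all planes in $\mathcal P_S$ are special, then, by Lemmas~\ref{lem.conic}
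and~\ref{lem.isolated}, the points $x_V$, $V\in\mathcal P_S$, are isolated in
$S\cap Z'$. They are general points of distinct lines, hence distinct, and (B2)
implies that $|\mathcal P_S|\le4\deg S$. Summing over all~$S$ and
using~\eqref{eq.total}, we obtain $|\mathcal P|\le2^{2k+3}$. This completes the
proof of Theorem~\ref{th.main}.\qed

\subsection{Proof of Theorem~\ref{th.extremal}}\label{s.extremal}
If $X$ has $2^{2k+3}$ planes, all of them are special by~\eqref{eq.total}
and~\eqref{eq.two}. In the notation of \S\,\ref{S.special}, let
$K:=\nu_1^{-1}\nu_0\colon E\to E$. For each plane~$V$, we have $Kx_V=pf$ and
\[
(\nu_1-\nu_2K)x_V=pq\cdot qf-q^2\cdot pf=0.
\]
Thus, $2^{2k+3}$ isolated points of~$Z'$ lie in the projectivized kernel of
$\nu_1-\nu_2K$. By~(B2), this kernel is the whole space~$E$, \emph{i.e.},
\[
\nu_1=\nu_2K,\qquad\nu_0=\nu_1K=\nu_2K^2.
\]
Therefore, $\nu_2$ is nondegenerate and $K$ is self-adjoint with respect
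to~$\nu_2$. A $\nu_2$-isotropic eigenvector of~$K$, with an
eigenvalue~$\kappa$, would be a point of~$X$ annihilated by
$\nu_1-\kappa\nu_2$, contradicting~\eqref{eq.smooth}. Hence, $K$ has neither
eigenspaces of dimension greater than~$1$ nor nontrivial Jordan blocks. In an
orthonormal basis of eigenvectors, $X$ is given by~\eqref{eq.diagonal}.\qed

\subsection{Proof of Proposition~\ref{prop.six}}\label{s.sixfolds}
The lower bound is given by \S\,\ref{s.lower}. For the upper bound, let $m=4$
and $t=1$, and define $S$ and $\mathcal P_S$ as in \S\,\ref{s.odd}. There is no
second flag to produce an extra quadric. Instead, we fix a general point
$\lambda_0\in\Pi$ and let the flag~$T_0$ vary in
$F:=\pi^{-1}(\lambda_0)\cong\PP^1$, taking $\mu_0$ in a fixed complement
of~$\lambda_0$. On $S\times F$, the conditions $\nu(x,y_0)=0$ amount to two
equations of bidegree $(2,1)$, and the equations $\nu(y_0,y_0)=0$ have bidegree
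$(2,2)$.

For $V\in\mathcal P_S$, the quadratic form $x\mapsto D_x(\lambda_0)$ has two
distinct roots on the line $\PP(V_1)$. If $V$ is special and $\lambda_0=pq$,
they are $p\lambda_1$ and $q\lambda_1$. If $V$ is ordinary, a double root for
general~$\lambda_0$ would make a general form $D_x$ nonreduced, contradicting
Lemma~\ref{lem.ordinary}\eqref{o.smooth}. Thus, $y_0\bmod V$, which takes
values in the $2$-dimensional annihilator of $\lambda_0V$ and has bidegree
$(1,1)$, has two simple zeros $(x,T_0)$ on $\PP(V_1)\times F$. They solve all
our equations, and in both cases $x$ is a general point of $\PP(V_1)$.

Consider the differentials at such a solution. Along $\PP(V_1)\times F$, they
are $\nu(x,\dot y_0)$ and $2\nu(y_0,\dot y_0)$. They span a space of
dimension~$2$ by~\eqref{eq.onto}, and those of the first kind are not all zero,
as $Ax\not\subset\lambda_0V$. The equation
$\mu_0(x,y_0)=\lambda_0(y_0,y_0)$, which is a combination of the two equations
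of the first kind, has the differential $2\varphi_u(T_0)$. It vanishes along
$\PP(V_1)\times F$, but not on the normal direction~$U_1$. For ordinary~$V$,
the latter follows from Lemma~\ref{lem.injective} and Remark~\ref{rem.cover};
for special~$V$, see the proof of Lemma~\ref{lem.isolated}.

Hence, the two equations of the first kind and a general equation of the second
kind are transversal at all these $2|\mathcal P_S|$ points. Three divisors of
bidegrees $(2,1)$, $(2,1)$, $(2,2)$ on $S\times F$ have intersection number
$16\deg S$. By~(B2), $|\mathcal P_S|\le8\deg S$, and \eqref{eq.total} gives
$|\mathcal P|\le1024$.\qed

\end{document}
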